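\documentclass[reqno]{amsart}
\usepackage[hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmAB}{Theorem}
\renewcommand{\thethmAB}{\Alph{thmAB}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}

\DeclareMathOperator{\FI}{FI}
\newcommand{\B}{\mathbf{B}}
\newcommand{\reach}{\rightsquigarrow}
\newenvironment{thmenumerate}{\begin{enumerate}[leftmargin=14mm,itemsep=1mm,label=\textup{(\roman*)}]}{\end{enumerate}}
\numberwithin{equation}{section}

\begin{document}

\title[Intersections in monogenic inverse semigroups]{Finitely generated intersections in monogenic inverse semigroups: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

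\begin{abstract}
Cho, Miller and Ru\v{s}kuc (2026) proved that the free one is the only monogenic inverse semigroup in which two finitely generated subsemigroups can have a non-finitely generated intersection, and that an algorithm can tell when this happens. We give short proofs of both theorems. Our algorithm needs no structure theory of subsemigroups and no division into cases: it rests on a single lemma about chains of intervals and on the closure properties of regular languages. With two adjustments, it works in free inverse semigroups of every finite rank, which answers two questions of the same authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Let $S$ and $T$ be finitely generated subsemigroups of a monogenic inverse semigroup. \emph{Must $S\cap T$ be finitely generated, and if not, can we tell from the generators whether it is?} Both questions were recently settled by Cho, Miller and Ru\v{s}kuc \cite{CMR}. Our purpose is to reach their answers by a much shorter route.

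Howson \cite{Howson} showed that the finitely generated subgroups of a free group are closed under pairwise intersection, and the analogous property of any algebra now bears his name. For an inverse semigroup it has two readings, according to whether or not subalgebras are required to be closed under inversion. We follow \cite{CMR} in calling these the \emph{inverse semigroup Howson property} and the \emph{semigroup Howson property}, respectively, and in counting the empty set as finitely generated. Jones and Trotter \cite{JonesTrotter} proved that the free inverse semigroup $\FI_n$ of rank $n$ has the former property precisely when $n=1$, and Jones \cite{Jones} established it for all monogenic inverse semigroups. For the latter property there is one exception.

\begin{thmAB}[\cite{CMR}]
\label{thmA}
Among monogenic inverse semigroups, those with the semigroup Howson property are exactly the non-free ones.
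\end{thmAB}

The exception leads to the \emph{finitely generated intersection problem} (FGIP), whose solution takes up the greater part of \cite{CMR}. Here and below, $\langle X\rangle$ is the subsemigroup generated by $X$.

\begin{thmAB}[\cite{CMR}]
\label{thmB}
There is an algorithm which, given finite sets $X,Y\subseteq\FI_1$, decides whether the semigroup $\langle X\rangle\cap\langle Y\rangle$ is finitely generated.
\end{thmAB}

The original proof of Theorem~\ref{thmB} first characterises the finitely generated subsemigroups of $\FI_1$, separately in the so-called one-sided and two-sided cases, by means of periodicity conditions and six numerical invariants. It then makes the characterisations effective through Silva's Cut and Paste Lemma \cite{Silva}. The theorem of Jones and Trotter is also needed. We use none of these. Instead, we observe that a subsemigroup of $\FI_1$ is finitely generated exactly when all but finitely many of its elements factorise, within it, into elements with smaller Munn trees. This condition and membership in $\langle X\rangle$ are instances of the same reachability question inside an interval, and finite automata can answer that question for all intervals at once.

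The automata are most easily described by formulas of monadic second-order logic. This logic was applied to inverse monoids by Margolis and Meakin \cite{MargolisMeakin}, and to their rational subsets by Lohrey and Ondrusch \cite{LohreyOndrusch}; see also \cite{DLO}. Our Lemma~\ref{lem:plus} is in essence the one-letter case of Janin's result that definable languages of overlapping tiles are closed under iterated product \cite{Janin}; see also \cite{DickyJanin}. We prove what we need directly. The new point is that finite generation itself can be expressed in this way.

For Theorem~\ref{thmA}, we retain from \cite{CMR} the appeal to the textbook classification of monogenic inverse semigroups, and the counterexample in $\FI_1$. A brief calculation replaces the structure theory of subsemigroups of the bicyclic semigroup \cite{DR05,DR08} and the theorem on subsemigroups with finite complement, and the counterexample is verified by looking at the highest point of a walk.

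Since our approach to the FGIP uses so little about $\FI_1$, it also settles the two questions on higher rank raised in \cite[Section 8]{CMR}.

\begin{thmAB}
\label{thmC}
Theorem~\ref{thmB} holds for $\FI_n$ for every finite $n$, and so does its analogue for inverse subsemigroups.
\end{thmAB}

Section~\ref{sec:Prelim} collects the standard facts that we use. The two halves of Theorem~\ref{thmA} occupy Sections~\ref{sec:NonFree} and~\ref{sec:Free}, and Theorem~\ref{thmB} is proved in Section~\ref{sec:FGIP}. Section~\ref{sec:Higher}, on which nothing earlier depends, treats higher rank. Some comments follow in Section~\ref{sec:Remarks}.

\section{Preliminaries}
\label{sec:Prelim}

We write $\mathbb{N}=\{1,2,\dots\}$ and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$. Subsemigroups are not assumed to be closed under inversion.

\subsection{Monogenic inverse semigroups}
In Munn's description \cite{Munn}, $\FI_1$ consists of the integer triples $(-a,x,b)$ with $a,b\geq0$, $a+b>0$ and $-a\leq x\leq b$, multiplied by the rule
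\[
(-a,x,b)(-a',x',b')=\bigl(\min(-a,x-a'),\ x+x',\ \max(b,x+b')\bigr).
\]
Thus, if $u_i=(-a_i,x_i,b_i)$ for $1\leq i\leq k$, and if $p_0=0$ and $p_i=x_1+\dots+x_i$, then
\begin{equation}
\label{eq:product}
u_1\cdots u_k=\Bigl(\min_i\,(p_{i-1}-a_i),\ p_k,\ \max_i\,(p_{i-1}+b_i)\Bigr).
\end{equation}
The \emph{width} of $(-a,x,b)$ is $a+b$. There are finitely many elements of each width.

The \emph{bicyclic semigroup} $\B$ is the set $\mathbb{N}_0\times\mathbb{N}_0$ with the product
\[
(i,j)(k,l)=\bigl(i-j+\max(j,k),\ l-k+\max(j,k)\bigr).
\]

\begin{thm}[{\cite[Chapter IX]{Petrich}}]
\label{thm:class}
An infinite monogenic inverse semigroup which is not free has an ideal with finite complement that is isomorphic to $\mathbb{Z}$ or to $\B$. \qed
\end{thm}

We also recall a well-known fact.

\begin{lem}
\label{lem:Z}
Every subsemigroup of $\mathbb{Z}$ is finitely generated.
\end{lem}

\begin{proof}
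Treating the positive and negative elements separately, we may assume that the subsemigroup is non-empty and lies in $\mathbb{N}$. It is then generated by any one of its elements $d$, together with its least element in each residue class modulo $d$ that it meets.
\end{proof}

\subsection{Formulas and automata}
Our \emph{formulas} have lower-case variables, ranging over $\mathbb{N}_0$, and upper-case variables, ranging over the \emph{finite} subsets of $\mathbb{N}_0$. They are built from $x<y$ and $x\in Z$ using Boolean connectives and quantifiers over both kinds of variables. Clearly, formulas can express equality, inclusion, union, the least and greatest elements of a set, the number $0$, and the relation $y=x+c$ for any fixed $c$. A \emph{sentence} is a formula without free variables. We include the standard argument for the following result, to show how little it involves.

\begin{thm}[B\"uchi \cite{Buchi}, Elgot \cite{Elgot}]
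\label{thm:BE}
It is decidable whether a given sentence is true.
\end{thm}

\begin{proof}
Regard numbers as singleton sets. Encode a $k$-tuple of finite sets by any word over $\{0,1\}^k$ that lists their characteristic functions in parallel, far enough to include all their elements. By induction on a formula, we build a finite automaton accepting the codes of the tuples that satisfy it. Atomic formulas are immediate, and connectives require only Boolean operations on regular languages. For an existential quantifier, erase the corresponding coordinate and then allow trailing zero letters to be deleted. A sentence is true if and only if its automaton accepts some word.
\end{proof}

\section{The non-free case}
\label{sec:NonFree}

This section proves the positive half of Theorem~\ref{thmA}. Call $(i,j)\in\B$ \emph{positive} if $i<j$, and \emph{negative} if $i>j$. The anti-automorphism $(i,j)\mapsto(j,i)$ interchanges these notions. Far from the boundary of the quadrant, multiplication is translation:
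\begin{equation}
\label{eq:shift}
(i,j)(k,l)=(i,\,j+l-k)\ \text{ if } j\geq k,\qquad
(k,l)(i,j)=(i+k-l,\,j)\ \text{ if } i\geq l.
\end{equation}
The next lemma is part of a result of Descal\c{c}o and Ru\v{s}kuc \cite[Theorem 2.1]{DR08}, but it follows directly from \eqref{eq:shift}.

\begin{lem}
\label{lem:B}
A subsemigroup $U$ of $\B$ is finitely generated in each of the following cases:
\begin{thmenumerate}
\item\label{it:B1} $\min(i,j)$ is bounded for $(i,j)\in U$;
\item\label{it:B2} $U$ contains a positive element and a negative element.
\end{thmenumerate}
\end{lem}

\begin{proof}
\ref{it:B1} For fixed $i$, the sets $\{(i,i+d):d\geq0\}$ and $\{(i+d,i):d\geq0\}$ are subsemigroups isomorphic to $\mathbb{N}_0$. Finitely many of them cover $U$, and Lemma~\ref{lem:Z} applies to the intersection of $U$ with each one.

\ref{it:B2} Taking powers, we find $s=(a,a+d)$ and $t=(b+d,b)$ in $U$ with the same $d>0$. Let $(i,j)\in U$. If $j\geq a+b+d$, then
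\[
(i,j-d)=(i,j)t\in U\quad\text{and}\quad (i,j)=(i,j-d)s.
\]
Likewise, if $i\geq a+b+d$, then $(i-d,j)=s(i,j)\in U$ and $(i,j)=t(i-d,j)$. By induction on $i+j$, the semigroup $U$ is generated by $s$, $t$ and those of its elements with $i,j<a+b+d$.
\end{proof}

\begin{thm}
\label{thm:NonFree}
If $M$ is a non-free monogenic inverse semigroup and $X,Y\subseteq M$ are finite, then $\langle X\rangle\cap\langle Y\rangle$ is finitely generated.
\end{thm}

\begin{proof}
We may assume that $M$ is infinite. Let $K$ be the ideal given by Theorem~\ref{thm:class}. As $M\setminus K$ is finite, it suffices to show that $U:=\langle X\rangle\cap\langle Y\rangle\cap K$ is finitely generated. Lemma~\ref{lem:Z} deals with $K\cong\mathbb{Z}$, so let $K=\B$, and let $e=(0,0)$ be its identity. For $m\in M$ put $\overline m:=em=eme=me$. Then $m\mapsto\overline m$ is a homomorphism $M\to\B$, and for $u\in\B$ we have $\overline u=u$, $um=u\overline m$ and $mu=\overline mu$.

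Choose $N$ exceeding both coordinates of $\overline z$ for all $z\in X\cup Y$. By Lemma~\ref{lem:B}\ref{it:B1}, we may assume that $U$ contains some $u=(i,j)$ with $i,j\geq N$. This $u$ is a product of elements $\overline x$ with $x\in X$. When $k\leq l$, the first coordinate of $(k,l)(k',l')$ is at most $\max(k,k')$. So, if no $\overline x$ were negative, we would have $i<N$. Hence some $\overline x$ is negative and, by symmetry, some $\overline x$ is positive. The same holds for $Y$.

Take $x\in X$ and $y\in Y$ with $\overline x=(k,k+c)$ and $\overline y=(l,l+d)$, where $c,d>0$. By \eqref{eq:shift},
\[
ux^{dn}=(i,\,j+cdn)=uy^{cn}\qquad(n\in\mathbb{N}).
\]
These elements lie in $U$ and are positive for large $n$. Symmetrically, multiplying $u$ on the left by powers of generators with negative images gives a negative element of $U$. Now apply Lemma~\ref{lem:B}\ref{it:B2}.
\end{proof}

\section{Failure of the Howson property in the free case}
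\label{sec:Free}

The subsemigroups below are those of \cite[Example 5.2]{CMR}, where the parity obstruction was found. Only the verification differs.

\begin{ex}
\label{ex:Free}
In $\FI_1$ let $s=(0,2,2)$, $t_0=(-2,-2,0)$ and $t_1=(-2,-2,1)$. We show that $U:=\langle s,t_0\rangle\cap\langle s,t_1\rangle$ is not finitely generated.

Consider a product \eqref{eq:product} with factors in $\{s,t_1\}$ and with $p_k\leq0$. Since $p_k\leq p_0$, the even number $m:=\max(p_0,\dots,p_k)$ equals $p_{j-1}$ for some $1\leq j\leq k$, and then $u_j=t_1$ by maximality. To the last coordinate of the product, a factor $u_i=s$ contributes $p_{i-1}+2=p_i\leq m$, while a factor $u_i=t_1$ contributes $p_{i-1}+1\leq m+1$, with equality for $i=j$. That coordinate is therefore the odd number $m+1$. All coordinates in $\langle s,t_0\rangle$ are even, so every element of $U$ has positive middle coordinate.

Consequently, in a product \eqref{eq:product} of elements of $U$ all the $p_i$ are non-negative, and the first coordinate is at least $-\max_i a_i$. If $U$ were finitely generated, its first coordinates would thus be bounded. However, $U$ contains $t_0^ns^{n+1}=t_1^ns^{n+1}=(-2n,2,2)$ for every $n\in\mathbb{N}$.
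\end{ex}

Theorem~\ref{thm:NonFree} and Example~\ref{ex:Free} together prove Theorem~\ref{thmA}.

\section{Deciding finite generation of an intersection}
\label{sec:FGIP}

We turn to Theorem~\ref{thmB}. Let $U$ be a subsemigroup of $\FI_1$. Call $u\in U$ \emph{reducible} in $U$ if it is a product of elements of $U$, each of smaller width than $u$. Any number of factors is allowed.

\begin{lem}
\label{lem:criterion}
The semigroup $U$ is finitely generated if and only if all but finitely many of its elements are reducible in $U$.
\end{lem}

\begin{proof}
Given a finite generating set, every element wider than all the generators is reducible. Conversely, the elements that are not reducible generate $U$, by induction on width.
\end{proof}

To express this condition by a sentence, we lay the elements of $\FI_1$ out along $\mathbb{N}_0$. A \emph{tile} is a triple $(I,p,q)$, where $I$ is a finite interval of $\mathbb{N}_0$ with at least two elements and $p,q\in I$. It \emph{represents} the element
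\[
[I,p,q]:=(\min I-p,\ q-p,\ \max I-p)\in\FI_1,
\]
whose width is $|I|-1$. Every element is represented by a tile, unique up to translation. A \emph{chain} from $p_0$ to $p_k$ is a non-empty sequence of tiles
\[
(I_1,p_0,p_1),\ (I_2,p_1,p_2),\ \dots,\ (I_k,p_{k-1},p_k).
\]
Its \emph{composite} is $(I_1\cup\dots\cup I_k,\,p_0,\,p_k)$, which is a tile because consecutive intervals meet. After translation by $p$, equation \eqref{eq:product} says precisely that, for any tile $(I,p,q)$,
\begin{equation}
\label{eq:chain}
[I,p,q]=u_1\cdots u_k\quad\Longleftrightarrow\quad
\begin{array}{l}
(I,p,q)\text{ is the composite of a chain whose}\\
\text{tiles represent }u_1,\dots,u_k\text{, in this order.}
\end{array}
\end{equation}

\begin{lem}
\label{lem:plus}
Let $\varphi(J,r,s)$ be a formula that holds only when $(J,r,s)$ is a tile; it may have further free variables, regarded as parameters. One can construct a formula $\varphi^+(I,p,q)$, with the same parameters, which holds exactly when $(I,p,q)$ is the composite of a chain of tiles satisfying $\varphi$.
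\end{lem}

\begin{proof}
Given $I$, call a tile $(J,r,s)$ \emph{admissible} if it satisfies $\varphi$ and $J\subseteq I$. Write $r\reach s$ if $r=s$ or there is a chain of admissible tiles from $r$ to $s$. The points reachable from $r$ form a finite set, namely the least set that contains $r$ and is closed under steps along admissible tiles. So $r\reach s$ is expressed by the formula
\begin{equation}
\label{eq:reach}
\forall Z\,\Bigl[\Bigl(r\in Z\ \wedge\ \forall J,x,y\,\bigl((x\in Z\wedge J\subseteq I\wedge\varphi(J,x,y))\to y\in Z\bigr)\Bigr)\to s\in Z\Bigr].
\end{equation}
Let $\varphi^+(I,p,q)$ state that $(I,p,q)$ is a tile and that there are admissible tiles $(J,r,s)$ and $(J',r',s')$ such that:
\begin{thmenumerate}
\item $J\cup J'$ contains $\min I$ and $\max I$;
\item $p\reach r$ and $s'\reach q$;
\item the two tiles are equal, or $s\reach r'$.
\end{thmenumerate}

Suppose $(I,p,q)$ is the composite of a chain of tiles satisfying $\varphi$. All its terms are admissible. Choose a term containing $\min I$ and a term containing $\max I$, possibly the same one. Taken in their order of occurrence, they satisfy (i)--(iii). Conversely, (ii) and (iii) give a chain of admissible tiles from $p$ to $q$ that includes both tiles. The union of its intervals is a subinterval of $I$, and by (i) it is all of $I$.
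\end{proof}

The algorithm applies this lemma three times.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $U:=\langle X\rangle\cap\langle Y\rangle$. A tile $(J,r,s)$ represents a given element $(-a,x,b)$ if and only if
\[
r=\min J+a,\qquad s=\min J+(a+x),\qquad \max J=r+b.
\]
A finite disjunction therefore gives a formula $\varphi_X$ defining the tiles that represent elements of $X$, and similarly we obtain $\varphi_Y$. By \eqref{eq:chain} and Lemma~\ref{lem:plus}, the formula
\[
\theta:=\varphi_X^+\wedge\varphi_Y^+
\]
defines the tiles that represent elements of $U$.

Next apply Lemma~\ref{lem:plus} to the formula $\theta(J,r,s)\wedge J\neq K$, with parameter $K$, and then substitute $I$ for $K$. The resulting formula $\delta(I,p,q)$ says that $(I,p,q)$ is the composite of a chain of tiles which represent elements of $U$ and whose intervals are proper subsets of $I$. By \eqref{eq:chain}, this means exactly that $[I,p,q]$ is reducible in $U$.

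The elements of width at least $m$ are those represented by a tile $(I,p,q)$ with $0,m\in I$. Hence, by Lemma~\ref{lem:criterion}, $U$ is finitely generated if and only if the sentence
\begin{equation}
\label{eq:sentence}
\exists m\ \forall I,p,q\ \Bigl(\bigl(\theta(I,p,q)\wedge 0\in I\wedge m\in I\bigr)\to\delta(I,p,q)\Bigr)
\end{equation}
is true. We have constructed this sentence effectively from $X$ and $Y$, and Theorem~\ref{thm:BE} decides it.
\end{proof}

\section{Free inverse semigroups of higher rank}
\label{sec:Higher}

We now prove Theorem~\ref{thmC}. Let $G$ be the free group on a set $A$ of size $n$. By a \emph{tree} we mean a finite subset of $G$, with at least two elements, that is connected in the Cayley graph. By \cite{Munn}, $\FI_n$ consists of the pairs $(T,g)$ with $T$ a tree and $1,g\in T$, under the product $(T,g)(T',g')=(T\cup gT',gg')$. The width of $(T,g)$ is $|T|-1$. A tile is now a triple $(I,p,q)$ with $I$ a tree and $p,q\in I$, and it represents $[I,p,q]:=(p^{-1}I,p^{-1}q)$. Chains, composites and reducibility are defined as before, and both Lemma~\ref{lem:criterion} and \eqref{eq:chain} remain valid for the same reasons.

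The role of Theorem~\ref{thm:BE} passes to its counterpart for automata on finite trees.

\begin{thm}[Doner \cite{Doner}, Thatcher and Wright \cite{ThatcherWright}]
\label{thm:DTW}
Let $\Sigma$ be a finite alphabet. Truth is decidable for sentences built from $x=y$, $x\in Z$ and $y=x\sigma$ \textup{(}$\sigma\in\Sigma$\textup{)}, with variables ranging over the elements and the finite subsets of the free monoid $\Sigma^*$. \qed
\end{thm}

Take $\Sigma=A\cup A^{-1}$ and identify $G$ with the set of reduced words. A word $x$ is a prefix of $y$ if and only if it lies in every finite set that contains $y$ and is closed under deleting last letters. Hence the prefix order, the element $1$ and the set $G$ are definable. For reduced words, $h=g\sigma$ holds in $G$ if and only if $h=g\sigma$ or $g=h\sigma^{-1}$ holds in $\Sigma^*$. We may therefore use formulas about the elements and finite subsets of $G$, involving $1$ and right multiplication by fixed elements, and their truth is decidable. Connectedness is expressible, and \eqref{eq:reach} still expresses $r\reach s$.

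The only step of Section~\ref{sec:FGIP} that does not carry over is Lemma~\ref{lem:plus}, since a tree may have more than two leaves. We replace its applications by the next two lemmas. The first is essentially contained in \cite{LohreyOndrusch}.

\begin{lem}
\label{lem:gen}
Given a finite set $X\subseteq\FI_n$, one can construct a formula defining the tiles that represent elements of $\langle X\rangle$.
\end{lem}

\begin{proof}
Given a tile $(I,p,q)$, call $(J,r,s)$ admissible if it represents an element of $X$ and $J\subseteq I$, and define $\reach$ accordingly. We claim that $[I,p,q]\in\langle X\rangle$ if and only if there is a set $\mathcal F$ of admissible tiles such that:
\begin{thmenumerate}
\item the trees of the members of $\mathcal F$ cover $I$;
\item $p\reach r$ and $s\reach q$ for every $(J,r,s)\in\mathcal F$;
\item $s\reach r'$ or $s'\reach r$ for any distinct $(J,r,s),(J',r',s')\in\mathcal F$.
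\end{thmenumerate}
For necessity, take the terms of a chain provided by \eqref{eq:chain}. For sufficiency, say that $(J,r,s)$ \emph{precedes} $(J',r',s')$ if the two are equal or $s\reach r'$. This relation on the finite set $\mathcal F$ is transitive, and it is total by (iii). So we can list $\mathcal F$ without repetition, each member preceding the next. Using (ii) at the two ends, we join up the list to form a chain of admissible tiles from $p$ to $q$. By (i), its composite is $(I,p,q)$. This proves the claim.

The tiles representing $x=(T,g)\in X$ are the triples $(rT,r,rg)$ with $r\in G$, so admissibility is expressible. Moreover, $\mathcal F$ is specified by giving, for each $x\in X$, the finite set of those $r$ that occur. The existence of $\mathcal F$ is thus expressed by $|X|$ set quantifiers followed by (i)--(iii).
\end{proof}

\begin{lem}
\label{lem:red}
Suppose that a formula $\theta$ defines the tiles representing elements of a subsemigroup $U$ of $\FI_n$. One can construct a formula $\delta$ defining the tiles that represent elements reducible in $U$.
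\end{lem}

\begin{proof}
Given a tile $(I,p,q)$, this time call $(J,r,s)$ admissible if it satisfies $\theta$ and $J\subsetneq I$, and define $\reach$ accordingly. By \eqref{eq:chain}, $[I,p,q]$ is reducible in $U$ if and only if $(I,p,q)$ is the composite of a chain of admissible tiles. Let $\delta(I,p,q)$ state that $(I,p,q)$ is a tile and that there are admissible tiles $(J,p,r)$ and $(J',r,s)$ with $J\cup J'=I$ and $s\reach q$.

If $\delta$ holds, then a chain as required clearly exists. Conversely, given such a chain, let $j$ be least such that its first $j$ trees cover $I$. Then $j\geq2$. The composite $(J,p,r)$ of the first $j-1$ tiles represents an element of $U$, because $U$ is a subsemigroup, and $J\neq I$. It is therefore admissible, and together with the $j$th tile it witnesses $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Applying Lemma~\ref{lem:gen} to $X$ and to $Y$, we obtain a formula $\theta$ for $U:=\langle X\rangle\cap\langle Y\rangle$, and Lemma~\ref{lem:red} then supplies $\delta$. A set of pairs $(T,g)\in\FI_n$ is finite if and only if a single finite subset of $G$ contains all of its trees $T$. By Lemma~\ref{lem:criterion}, $U$ is finitely generated if and only if
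\[
\exists Z\ \forall I,q\ \Bigl(\bigl(\theta(I,1,q)\wedge\neg\delta(I,1,q)\bigr)\to I\subseteq Z\Bigr),
\]
which is decidable by Theorem~\ref{thm:DTW}.

Finally, the inverse subsemigroup generated by $X$ is $\langle X\cup X^{-1}\rangle$. In particular, the two notions of finite generation agree for inverse subsemigroups. The inverse version of the problem is thus solved by running the algorithm on $X\cup X^{-1}$ and $Y\cup Y^{-1}$.
\end{proof}

\section{Remarks and an open problem}
\label{sec:Remarks}

When the intersection $U$ in Theorem~\ref{thmB} is finitely generated, we can compute generators for it. Test $m=0,1,2,\dots$ in turn until a witness for \eqref{eq:sentence} appears, and then use $\theta$ to list the elements of $U$ of width less than $m$. Intersections of any finite number of finitely generated subsemigroups are handled by adding conjuncts to $\theta$.

Our argument bypasses the explicit descriptions of finitely generated subsemigroups of $\FI_1$ in \cite[Section 6]{CMR}. It does not reprove them, and they remain of independent interest.

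The complexity of the FGIP for $\FI_1$ is left open in \cite{CMR}, and our proof gives a crude upper bound. The sentence \eqref{eq:sentence} depends on the input only through $\varphi_X$ and $\varphi_Y$, which have nondeterministic automata of size polynomial in the number and the widths of the generators. Each of the remaining connectives and quantifiers costs at most one exponentiation, and their number is fixed. The running time is therefore bounded by a tower of exponentials of fixed height.

\begin{question}
Can the FGIP for $\FI_1$ be solved in polynomial space, when the generators are given as words?
\end{question}

\end{document}
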